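\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{algo}[thm]{Algorithm}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\vz}{{\boldsymbol{z}}}
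\newcommand{\vw}{{\boldsymbol{w}}}
\newcommand{\Jh}{J^{\mathrm{hol}}}
\DeclareMathOperator{\ord}{ord}

\title{Weyl invariant $E_8$ holomorphic Jacobi forms\\ and Newton polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sakai proved that every Weyl invariant $E_8$ weak Jacobi form is a polynomial in the coefficients of the Seiberg--Witten curve of the E-string, and later identified the polynomials that occur. We determine, for every weight and index, which of them are holomorphic Jacobi forms and which are cusp forms. After one explicit substitution, the answer is a quadratic inequality on the exponents of each monomial. We then give closed hypergeometric formulas that convert the polynomial into the full Fourier expansion and back. As an application, we lower the denominator $\Delta^{[5m/6]}$ of Sun and Wang to $\Delta^{[5m/12]}$ for holomorphic forms of index $m$, and show that this is optimal for every $m\ne3,5$. We also show that the ring of holomorphic forms is an explicit semigroup ring near the cusp and needs new generators in every index.
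\end{abstract}

\section{Introduction and summary}

A Jacobi form is called weak, holomorphic or cuspidal according to the support of its Fourier expansion \cite{EZ}. Theta series and Fourier--Jacobi coefficients are holomorphic forms, but structure theorems usually concern weak forms. Wirthm\"uller showed that the Weyl invariant weak forms of an irreducible root system other than $E_8$ form a polynomial ring \cite{Wirthmuller}. Wang showed that the corresponding ring $J$ for $E_8$ is not polynomial \cite{Wang}.

Two descriptions of $J$ are now available. The first uses the nine holomorphic forms $A_i,B_j$ of \cite{Sakai11}. Sun and Wang proved that a weak form of index $m$ becomes a polynomial in $E_4,E_6,A_i,B_j$ after multiplication by $E_4^{[m/5]}\Delta^{[5m/6]}$ \cite{SW}. The second uses the coefficients $a_i,b_j$ of the Seiberg--Witten curve of Eguchi and Sakai \cite{ES1}. The main theorem of \cite{Sakai22} is the inclusion
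\begin{equation}\label{eq:incl}
J\subsetneq\cR:=\bbC[E_4,E_6,a_2,a_3,a_4,b_1,\dots,b_6].
\end{equation}
Sakai later identified $J$ with the ring of joint covariants of a binary quartic and a binary sextic \cite{Sakai24}. In particular, $J$ is finitely generated.

These theorems do not say which polynomials are holomorphic forms or cusp forms. The holomorphic forms were constructed from Fourier expansions for index $m\le11$ in \cite{SW}. Vector-valued modular forms give information on dimensions and generator weights (see \cite{LWZ} for recent work), but they do not locate the subring $\Jh$ of holomorphic forms inside $\cR$.

In this paper we refine \eqref{eq:incl} so that it controls the Fourier expansion. We write the Seiberg--Witten curve in the form
\begin{equation}\label{eq:normal}
\begin{aligned}
XYZ={}&u_4+(u_2Y+Y^2)+(u_3X+u_1X^2+X^3)\\
&+(u_5Z+u_6Z^2+u_7Z^3+u_8Z^4+u_0Z^5+tZ^6).
\end{aligned}
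\end{equation}
The nine coefficients $u_j$ sit on the nodes of the affine $E_8$ diagram. Passing to Weierstrass form gives a substitution $\sigma:\cR\to\bbC[t,u_0,\dots,u_8]$, written out in \eqref{eq:sigma}. Our first main result (Theorem~\ref{thm:crit}) says that a weak form $\varphi$ of index $m>0$ is holomorphic if and only if every monomial $t^nu_0^{l_0}\cdots u_8^{l_8}$ of $\sigma(\varphi)$ satisfies
\begin{equation}\label{eq:ineq}
(l_1\Lambda_1+\dots+l_8\Lambda_8)^2\le2mn,
\end{equation}
where the $\Lambda_j$ are the fundamental weights. In other words, the Newton polytope of $\sigma(\varphi)$ lies in a light cone. Cusp forms are characterized by the strict inequality. There is no restriction on the weight.

The proof compares the leading terms of the polynomial and of the Fourier series. Our second main result (Theorem~\ref{thm:closed}) deals with all terms. It gives a closed formula for the polynomial in \eqref{eq:incl} in terms of the Fourier coefficients, and a closed formula for each Fourier coefficient in terms of the polynomial.

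The criterion yields an algorithm for constructing all holomorphic forms and all cusp forms by polynomial algebra. It also gives the optimal power of $\Delta$ in the theorem of Sun and Wang for holomorphic forms of every index. The exponent is $[5m/12]$, except that it is one less for $m=3,5$ (Theorem~\ref{thm:denom}). Finally, the criterion identifies $\Jh$ near the cusp with a semigroup ring and shows that $\Jh$ needs generators of every index (Theorem~\ref{thm:ring}). Failure of finite generation is known for other rings of holomorphic Jacobi forms \cite{EZ,BBHJ}. We do not determine a minimal set of generators of $\Jh$ itself.

Several ingredients have earlier sources. Equations like \eqref{eq:normal} appear in the work of Katz, Mayr and Vafa as mirrors of trivalent geometries \cite{KMV}. The relation between discriminants of such surfaces and anti-invariant theta functions goes back to Looijenga \cite{Loo78}. The link between the E-string curve, pencils of cubics and points on an elliptic curve is discussed in \cite{Mohri,ES2}; we prove the version we need. The differential equations used for Theorem~\ref{thm:closed} are those of Gelfand, Kapranov and Zelevinsky \cite{GKZ}, and their use for mirror maps is standard \cite{HKTY}.

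Section~\ref{sec:prelim} fixes notation, states the results we quote and prepares the geometry. Section~\ref{sec:main} contains the main theorems, and section~\ref{sec:appl} the applications.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}

Put $q=e^{2\pi i\tau}$, $M_*=\bbC[E_4,E_6]$ and $\Delta=\eta^{24}=(E_4^3-E_6^2)/1728$. Let $L$ be the $E_8$ lattice and $W$ its Weyl group. The simple roots $\alpha_j$ and fundamental weights $\Lambda_j$ are numbered as in Bourbaki and \cite{Sakai22}, and we put $\Lambda_0=0$. The affine diagram is the chain $1,3,4,5,6,7,8,0$ with the node $2$ joined to $4$. Its marks are
\[
(m_0,\dots,m_8)=(1,2,3,4,6,5,4,3,2),
\]
and the highest root is $\Lambda_8=\sum_{j\ge1}m_j\alpha_j$.

\begin{dfn}
A weak form of weight $k$ and index $m$ is a $W$-invariant holomorphic function $\varphi$ on $\bbH\times(L\otimes\bbC)$ such that
\begin{align*}
\varphi(\tau,\vz+\tau\alpha+\alpha')&=e^{-\pi im(\tau\alpha^2+2\alpha\cdot\vz)}\varphi(\tau,\vz),\\
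\varphi\Bigl(\frac{a\tau+b}{c\tau+d},\frac{\vz}{c\tau+d}\Bigr)&=(c\tau+d)^ke^{\pi imc\vz^2/(c\tau+d)}\varphi(\tau,\vz)
\end{align*}
for $\alpha,\alpha'\in L$ and $\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)\in\mathrm{SL}_2(\bbZ)$, and such that $\varphi=\sum_{n\ge0}\sum_{\vw\in L}c(n,\vw)q^ne^{2\pi i\vw\cdot\vz}$. It is a holomorphic form if $c(n,\vw)\ne0$ implies $\vw^2\le2mn$. For $m>0$, it is a cusp form if $c(n,\vw)\ne0$ implies $\vw^2<2mn$.
\end{dfn}

We write $J$ and $\Jh$ for the bigraded rings of weak and holomorphic forms.

An \emph{exponent} of index $m$ is a triple $\mu=(n,\vw,m)\in\bbZ\times L\times\bbZ$. Put
\[
N(\mu)=2mn-\vw^2,\qquad l_0(\mu)=m-\vw\cdot\Lambda_8,\qquad l_j(\mu)=\vw\cdot\alpha_j\quad(j\ge1).
\]
Then $\vw=\sum l_j\Lambda_j$ and $m=\sum l_jm_j$. We call $\mu$ \emph{dominant} if all $l_j(\mu)\ge0$. Introduce a variable $p\in\bbC^*$ to record the index, and put $\xi_j=p^{m_j}e^{2\pi i\Lambda_j\cdot\vz}$. An exponent labels both a Fourier term and a monomial in $t,u_0,\dots,u_8$:
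\[
e^\mu=q^ne^{2\pi i\vw\cdot\vz}p^m=q^n\prod_{j=0}^8\xi_j^{l_j(\mu)},\qquad
u^\mu=t^n\prod_{j=0}^8u_j^{l_j(\mu)}.
\]
We write the Fourier expansion as $p^m\varphi=\sum_\mu c(\mu)e^\mu$.

The exponents of index $0$ have the basis $\kappa_0=(1,\Lambda_8,0)$, $\kappa_j=(0,-\alpha_j,0)$. We write such an exponent as $\beta=\sum\beta_j\kappa_j$, so that
\[
l_i(\beta)=-2\beta_i+\sum_{j\text{ adjacent to }i}\beta_j .
\]
We write $\beta\ge0$ if all $\beta_j\ge0$, and $\mu\le\nu$ if $\nu-\mu\ge0$. Put
\[
q_j=e^{\kappa_j},\qquad t_j=u^{\kappa_j},\qquad\delta=(1,0,0)=\textstyle\sum_jm_j\kappa_j .
\]
Thus $q=\prod q_j^{m_j}$ and $t=\prod t_j^{m_j}$. Let $\fm$ be the maximal ideal of $\cO=\bbC[[q_0,\dots,q_8]]$.

The reflections $R_j\mu=\mu+l_j(\mu)\kappa_j$ generate the affine Weyl group. They preserve $N$, and by Weyl invariance and quasi-periodicity they preserve $c(\mu)$. Every orbit of positive index contains a dominant exponent. Since $l_j(\mu)$ is the pairing of $\mu$ with $\kappa_j$ for the quadratic form $N$, we have
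\begin{equation}\label{eq:mono}
N(\mu+\beta)-N(\mu)=\sum_j\beta_j\bigl(l_j(\mu)+l_j(\mu+\beta)\bigr).
\end{equation}
Hence $N(\mu)\le N(\nu)$ whenever $\mu\le\nu$ and both are dominant.

\subsection{Weak and meromorphic Jacobi forms}\label{sec:known}

The holomorphic forms $A_1,\dots,A_5$ and $B_2,B_3,B_4,B_6$ of \cite{Sakai11} have weights $4$ and $6$, and the subscript is the index. They are algebraically independent over $M_*$ \cite[Theorem 4.1]{Wang}. The form $A_1$ is the theta function of $L$.

\begin{thm}[{Sun and Wang \cite[Theorem 1.1]{SW}}]\label{thm:SW}
If $\varphi$ is a weak form of index $m$, then $E_4^{[m/5]}\Delta^{[5m/6]}\varphi\in M_*[A_i,B_j]$.
\end{thm}

The functions $a_2,a_3,a_4,b_1,\dots,b_6$ are the elements of $M_*[E_4^{-1},\Delta^{-1}][A_i,B_j]$ listed in \cite[\S2.3]{Sakai22}. For example, $b_1=-4A_1/E_4$. The weight and index of $a_i$ are $(4-6i,i)$, and those of $b_j$ are $(6-6j,j)$. Each becomes a weak form after multiplication by a power of $E_4$. So the elements of $\cR$ have Fourier expansions for $\operatorname{Im}\tau>1$. Put
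\[
a_0=\frac{E_4}{12},\quad a_1=0,\quad b_0=\frac{E_6}{216},\quad
a(Z)=\sum_{i=0}^4a_iZ^{4-i},\quad b(Z)=\sum_{j=0}^6b_jZ^{6-j}.
\]
The Seiberg--Witten curve is
\begin{equation}\label{eq:SWcurve}
y^2=4x^3-a(Z)x-b(Z).
\end{equation}

Let $f=\sum f_iZ^{4-i}$ and $g=\sum g_jZ^{6-j}$ have indeterminate coefficients, with the same bidegrees as $a_i,b_j$. Let $\cP=\bbC[f_0,\dots,f_4,g_0,\dots,g_6]$. Translation of $Z$ is generated by the derivation $\partial f_i=(5-i)f_{i-1}$, $\partial g_j=(7-j)g_{j-1}$. Its kernel $\cC\subset\cP$ is the ring of semi-invariants.

\begin{thm}[Sakai \cite{Sakai22,Sakai24}]\label{thm:Sakai}
The ring $\cR$ is a polynomial ring on its eleven generators and contains $J$. The map $I\mapsto I(a,b)$ is a bigraded isomorphism from $\cC$ onto $J$.
\end{thm}

We also need the first terms of the $q^0$-coefficients. Let $w_j$ be the sum of $e^{2\pi i\vw\cdot\vz}$ over the orbit $W\Lambda_j$. The height of $\vw$ is $\vw\cdot\sum_j\Lambda_j$. The heights of $\Lambda_1,\dots,\Lambda_8$ are
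\[
46,\ 68,\ 91,\ 135,\ 110,\ 84,\ 57,\ 29.
\]
Write $\langle h\rangle$ for a linear combination of exponentials of height less than $h$. The formulas of \cite[Appendix B]{ES1}, reproduced in \cite[\S2.3]{Sakai22}, give $b_1^{(0)}=-4$ and
\begin{equation}\label{eq:q0}
\begin{aligned}
a_2^{(0)}&=-\tfrac23w_1+12w_8-1440,&
b_2^{(0)}&=-\tfrac1{18}w_1-3w_8+840,\\
a_3^{(0)}&=-2w_2+\langle57\rangle,&
b_3^{(0)}&=-\tfrac16w_2-4w_7+\langle57\rangle,\\
a_4^{(0)}&=\tfrac43w_1^2-4w_3-16w_6+\langle84\rangle,&
b_4^{(0)}&=\tfrac29w_1^2-\tfrac13w_3-\tfrac{16}3w_6+\langle84\rangle,\\
b_5^{(0)}&=\tfrac23w_1w_2-4w_5+\langle110\rangle,&
b_6^{(0)}&=-\tfrac8{27}w_1^3+w_2^2+\tfrac43w_1w_3-4w_4+\langle135\rangle.
\end{aligned}
\end{equation}

Finally, let
\[
\Phi=\prod_{\alpha>0}\frac{\vartheta_1(\alpha\cdot\vz,\tau)}{\eta(\tau)^3},
\]
where $\vartheta_1$ is the odd Jacobi theta function and $\alpha$ runs over the positive roots. The zeros of $\Phi$ are simple, and they are the mirrors $\alpha\cdot\vz\in\bbZ+\tau\bbZ$. Its square is a weak form of weight $-240$ and index $60$. The triple product formula gives
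\begin{equation}\label{eq:Phi}
p^{60}\Phi^2\in(\xi_0\cdots\xi_8)^2(1+\fm).
\end{equation}

\subsection{Pencils of cubics}

In this subsection we identify $L\otimes\bbC$ with $\{\vz\in\bbC^9:\sum z_i=0\}$. Then $L$ is generated by the lattice $A_8$ and a root $\varrho$ with $\varrho\cdot\vz=z_1+z_2+z_3$. The group $W$ is generated by $S_9$ and the reflection $R$ in $\varrho$.

The curve $E=\bbC/(\bbZ+\tau\bbZ)$ is embedded as the cubic $C_0=y^2-4x^3+a_0x+b_0=0$ by $x=(2\pi)^{-2}\wp(\zeta)$, $y=(2\pi)^{-3}\wp'(\zeta)$. There is a unique linear combination $C_1$ of $1,x,y,x^2,xy,x^3,x^2y,xy^2,y^3$ with
\begin{equation}\label{eq:C1}
C_1|_E=-4\prod_{i=1}^9\frac{\vartheta_1(\zeta-z_i,\tau)}{\vartheta_1(\zeta,\tau)}.
\end{equation}
The pencil $ZC_0+C_1$ has base points $z_1,\dots,z_9$. Blowing them up gives a relatively minimal rational elliptic surface $S_\vz$.

\begin{prop}\label{prop:pencil}
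Let $E_4(\tau)\ne0$. After a translation of $Z$, the generic fibre of $S_\vz$ is \eqref{eq:SWcurve}. At $\vz=0$ we have $a=a_0Z^4$ and $b=b_0Z^6-4Z^5$.
\end{prop}

\begin{proof}
For a smooth cubic $C(x,y)$, let $\mathsf g_2(C),\mathsf g_3(C)$ be the Weierstrass invariants of the curve with the differential $\operatorname{Res}(2\,dx\wedge dy/C)$. They are the classical invariants of degrees $4$ and $6$ of a ternary cubic, and $\mathsf g_2^3-27\mathsf g_3^2$ vanishes exactly on singular cubics \cite{Fisher}. Put
\[
\tilde f(Z)=\mathsf g_2(ZC_0+C_1),\qquad\tilde g(Z)=\mathsf g_3(ZC_0+C_1),
\]
and write $\tilde I=I(\tilde f,\tilde g)$ for $I\in\cC$. Since $S_\vz$ has a section, its generic fibre is $y^2=4x^3-\tilde fx-\tilde g$. The leading coefficients of $\tilde f,\tilde g$ are $a_0,b_0$. At $\vz=0$ we have $C_1=-4$, so $\tilde f=a_0Z^4$ and $\tilde g=b_0Z^6-4Z^5$.

Put $\theta=f_1/(4f_0)$. The coefficients of $f(Z-\theta)$ and $g(Z-\theta)$ lie in $\cC[f_0^{-1}]$. It therefore suffices to prove that $\tilde I=I(a,b)$ for every bihomogeneous $I\in\cC$. We will use the semi-invariant $I_1=f_0g_1-\frac32f_1g_0$, for which $\tilde I_1(\tau,0)=-4a_0$.

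\emph{Step 1: transformation laws.} Compare Laurent expansions at $\zeta=0$ in \eqref{eq:C1}. The coefficient in $C_1$ of the monomial with pole order $k$ is seen to be an $S_9$-invariant weak Jacobi form for $A_8$ of weight $-k$ and index $1$. The substitution $(x,y)\mapsto(c^2x,c^3y)$ in a cubic multiplies $\mathsf g_2$ by $c^{20}$ and $\mathsf g_3$ by $c^{30}$. Hence $\tilde I$ is an $S_9$-invariant weak Jacobi form for $A_8$ with the bidegree of $I$.

\emph{Step 2: Weyl invariance.} Fix $\tau$ with $E_4(\tau)\ne0$ and let $\vz$ be generic. Apply the quadratic Cremona transformation centred at $z_1,z_2,z_3$. The image of $E$ is again the Weierstrass cubic, now with parameter $\zeta+h/3$, where $h=z_1+z_2+z_3$. The new base points are $z_i-2h/3$ for $i\le3$ and $z_i+h/3$ for $i>3$. These are the coordinates of $R\vz$.

We obtain an isomorphism $S_\vz\cong S_{R\vz}$ which is a translation on $E$. It identifies the spaces of anticanonical sections $C/(dx\wedge dy)$, and so preserves $\mathsf g_2,\mathsf g_3$. It fixes $C_0$, because translations preserve $d\zeta$. It sends $C_1(R\vz)$ to some $\lambda C_1(\vz)+\lambda'C_0$. For $I$ of index $m$ this gives
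\begin{equation}\label{eq:lambda}
\tilde I(R\vz)=\lambda^m\tilde I(\vz),\qquad\lambda=\tilde I_1(R\vz)/\tilde I_1(\vz).
\end{equation}

The functions $\tilde I$ of positive index have no common zero. At such a zero we would have $\tilde f=a_0(Z-c)^4$ and $\tilde g=b_0(Z-c)^6$, so $S_\vz$ would have just one singular fibre. A fibre of a rational elliptic surface has at most nine components, and hence Euler number at most $10$. But $S_\vz$ has Euler number $12$.

By \eqref{eq:lambda} the meromorphic function $\lambda$ is therefore locally bounded, and so entire. It is periodic under $(A_8\cap RA_8)\otimes(\bbZ+\tau\bbZ)$, so it is constant. Setting $\vz=0$ gives $\lambda=1$. Thus $\tilde I$ is $W$-invariant. As the $W$-conjugates of $A_8$ span $L$, we get $\tilde I\in J$.

\emph{Step 3: rigidity.} By Theorem~\ref{thm:Sakai} there is a bigraded endomorphism $\phi$ of $\cC$ with $\tilde I=\phi(I)(a,b)$. It fixes $f_0$ and $g_0$. It also fixes $I_1$, since $I_1$ spans its bidegree in $\cC$ and $\tilde I_1=I_1(a,b)\neq0$ at $\vz=0$.

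Put $\theta'=g_1/(6g_0)$. Since $\partial\theta=\partial\theta'=1$, we have polynomial extensions
\[
\cP[f_0^{-1}]=\cC[f_0^{-1}][\theta],\qquad\cP[g_0^{-1}]=\cC[g_0^{-1}][\theta'].
\]
Extend $\phi$ to them by fixing $\theta$ and $\theta'$ respectively. The two extensions agree after inverting $f_0g_0$, because $\phi$ fixes $\theta'-\theta=I_1/(6f_0g_0)$. So they preserve the intersection $\cP$ of the two rings. The resulting endomorphism of $\cP$ is bigraded and commutes with $\partial$.

Each $f_i$ and each $g_j$ spans its bidegree in $\cP$, as one sees from the grading by $k+6m$. So $\phi$ multiplies each of them by a constant. Since $\phi$ commutes with $\partial$ and fixes $f_0,g_0$, all these constants are $1$. Hence $\phi$ is the identity.
\end{proof}

Let $\cW(f,g)$ be the Weierstrass surface $y^2=4x^3-fx-g$ over $\bbP^1$. A singularity at a given point $(Z,x,0)$ imposes three independent affine conditions on $(f,g)$. The incidence variety is therefore irreducible of dimension $11$. Its projection to $\bbC^{12}$ is proper and has some finite nonempty fibres. So the singular surfaces form an irreducible hypersurface $\cD=0$. This hypersurface is stable under translations and scalings, so $\cD$ is a bihomogeneous element of $\cC$.

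\begin{cor}\label{cor:geom}
\textup{(1)} The nonzero weak form $\cD(a,b)$ is divisible by $\Phi^2$ in $J$.

\textup{(2)} Let $\alpha$ be a root and $\ell\in\bbZ+\tau\bbZ$. Near a generic $(\tau,\vz)$, the function $4\pi^2i(\alpha\cdot\vz+\ell)$ is the integral of $dZ\wedge dx/y$ over a continuous family of $2$-cycles in the affine surface \eqref{eq:SWcurve}.
\end{cor}

\begin{proof}
If $\cW(a,b)$ is smooth, it is isomorphic to $S_\vz$, by uniqueness of the relatively minimal model. In that case all fibres of $S_\vz$ are irreducible.

(1) If $z_1+z_2+z_3=0$, three base points are collinear and the pencil has a reducible member. So $\cD(a,b)$ vanishes on this mirror, and to even order by invariance under $R$. All mirrors are equivalent under $W$ and translations. Hence $\cD(a,b)/\Phi^2$ is holomorphic. It has no negative powers of $q$, because the $q^0$-term of $\Phi$ is nonzero.

(2) By Weyl invariance we may assume $\alpha\cdot\vz=z_2-z_1$. Take the exceptional curve over $z_9$ as zero section. The affine surface is the complement in $S_\vz$ of this section and of $E$. The $2$-form has a simple pole along $E$ with residue $\pm2\pi\,d\zeta$.

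We use the construction of \cite[Chapter I]{Loo81}. Choose a path in $E$ from $z_1$ to $z_2+\ell$ avoiding $z_9$. From the exceptional curves over $z_1,z_2$ remove small discs around their intersections with $E$, and join the boundaries by a tube over the path. The form vanishes on the two curves. The integral over the tube is $\pm2\pi i$ times the integral of the residue along the path.
\end{proof}

\subsection{A normal form}

Let $F$ be the right side of \eqref{eq:normal} minus the left side. Put
\[
P_2=Z^2-4u_1,\qquad P_4=u_2Z+2u_3,\qquad P_6=u_2^2-4F(0,0,Z).
\]
With $x=X-P_2/12$ and $y=i\,\partial F/\partial Y$, the equation $F=0$ becomes
\begin{equation}\label{eq:WF}
y^2=4x^3-\Bigl(\frac{P_2^2}{12}-2P_4\Bigr)x-\Bigl(\frac{P_2^3}{216}-\frac{P_2P_4}6+P_6\Bigr).
\end{equation}
Comparison with \eqref{eq:SWcurve} defines the homomorphism $\sigma:\cR\to\bbC[t,u_0,\dots,u_8]$:
\begin{equation}\label{eq:sigma}
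\begin{gathered}
E_4\mapsto1,\qquad E_6\mapsto1-864t,\qquad\Delta\mapsto t(1-432t),\\
a_2\mapsto-\tfrac23u_1,\qquad a_3\mapsto-2u_2,\qquad a_4\mapsto\tfrac43u_1^2-4u_3,\\
b_1\mapsto-4u_0,\qquad b_2\mapsto-\tfrac1{18}u_1-4u_8,\qquad b_3\mapsto-\tfrac16u_2-4u_7,\\
b_4\mapsto\tfrac29u_1^2-\tfrac13u_3-4u_6,\qquad b_5\mapsto\tfrac23u_1u_2-4u_5,\\
b_6\mapsto-\tfrac8{27}u_1^3+u_2^2+\tfrac43u_1u_3-4u_4.
\end{gathered}
\end{equation}
This system is triangular. So $\sigma$ is surjective with kernel $(E_4-1)$, and it is injective in each weight. It preserves the index if $u_j$ is given index $m_j$.

Put $\varpi=E_4^{1/4}=1+60q+\cdots$. By triangularity there are unique functions $t(\tau)$ and $u_j(\tau,\vz,p)$, defined for $\operatorname{Im}\tau>1$, such that
\begin{equation}\label{eq:eval}
p^m\varphi=\varpi^k\,\sigma(\varphi)(t,u_0,\dots,u_8)
\end{equation}
for every $\varphi\in\cR$ of weight $k$ and index $m$. We use the same letters for the indeterminates and for these functions. For instance,
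\[
t=\frac{1-E_6/\varpi^6}{864}=q+O(q^2),\qquad u_0=\frac{pA_1}{E_4}.
\]
The function $u_j$ is a Fourier series of index $m_j$, invariant under the affine Weyl group.

\begin{lem}\label{lem:vertex}
There are a constant $c\ne0$, an exponent $\nu$ and a polynomial $Q$ without constant term such that $\sigma(\Phi^2)=c\,u^\nu\bigl(1+Q(t_0,\dots,t_8)\bigr)$.
\end{lem}

\begin{proof}
Let $K\supset\bbC$ be an algebraically closed non-archimedean field with $|\bbC^*|=1$ and $|K^*|=\bbR_{>0}$. Let $t,u_j\in K^*$ satisfy $|t_j|<1$ for all $j$. We first show that the Weierstrass surface \eqref{eq:WF} is smooth. Since $0<|t|<1$, the fibre at infinity is smooth. So we need only consider the affine surface $F=0$.

After rescaling the variables and the equation, this surface is
\[
t_4^{-1}X_1X_2X_3=1+V_1(X_1)+V_2(X_2)+V_3(X_3).
\]
Here $V_i=X_i+\cdots$ has degree $e_i$, with $(e_1,e_2,e_3)=(2,3,6)$. The coefficients $v_0=v_1=1,v_2,\dots$ of $1+V_i$ satisfy $|v_{r-1}v_{r+1}|<|v_r|^2$, because the ratios $v_{r-1}v_{r+1}/v_r^2$ are among the $t_j$. In particular $|v_r|<1$ for $r\ge2$. At a singular point, $T=t_4^{-1}X_1X_2X_3$ equals $X_iV_i'(X_i)$ for each $i$.

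Suppose that all $|X_i|\ge1$. Then $|T|\le|X_i|^{e_i}$ for each $i$. Since $\sum1/e_i=1$, we get $|T|\le|X_1X_2X_3|<|T|$, a contradiction.

So some $|X_i|<1$. Let $j,k$ be the other two subscripts. Then $|t_4^{-1}X_jX_k|=|V_i'(X_i)|=1$. Hence $|T|<1$, and we may assume $|X_j|<1$. The equations now give
\[
|1+V_k(X_k)|<1,\qquad|X_kV_k'(X_k)|<1.
\]
The largest absolute value of a term of $1+V_k(X_k)$ is at least $1$, and the first inequality shows that it is attained more than once. By strict log-concavity it is attained exactly in two consecutive degrees $r,r+1$. Then $X_kV_k'-r(1+V_k)$ has a single largest term, of absolute value at least $1$. This contradicts the two inequalities, and proves smoothness.

By Corollary~\ref{cor:geom}(1), $\sigma(\Phi^2)$ divides $\sigma(\cD(a,b))$. So the Laurent polynomial $u_0^{-60}\sigma(\Phi^2)$ in $t_0,\dots,t_8$ has no zero with all $0<|t_j|<1$. Kapranov's theorem \cite[\S3.1]{MS} says that if the minimum of $\sum s_j\beta_j$ over its exponents $\beta$ is attained twice, then it has a zero with $-\log|t_j|=s_j$. Hence the minimum is attained just once for each $s\in\bbR_{>0}^9$. By connectedness the minimizing exponent $\beta^*$ does not depend on $s$. Therefore $\beta\ge\beta^*$ for every exponent $\beta$ that occurs.
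\end{proof}

\section{Main theorems}\label{sec:main}

\subsection{Holomorphic forms and cusp forms}

The following theorem says that $u_j$ has a single leading term, like the character of a fundamental representation of affine $E_8$. Its proof needs only the $q^0$-terms and the discriminant.

\begin{thm}\label{thm:tri}
For $j=0,\dots,8$ we have $u_j\in\xi_j(1+\fm)$.
\end{thm}

\begin{proof}
Consider the ring of series in the $e^\beta$, $\beta=(n,\vw,0)$, supported on $n\ge0$, $|\vw|\le C(1+\sqrt n)$ for some $C$. It contains $U_j=u_j/\xi_j$, because quasi-periodicity and the absence of negative powers of $q$ bound $N$ from below on the support of $u_j$. For $s\in\bbR_{>0}^9$ put
\[
s\cdot\beta=\sum_{j=0}^8s_j\beta_j=n\sum_{j=0}^8m_js_j-\vw\cdot\sum_{j=1}^8s_j\Lambda_j .
\]
Let $\ord_s$ be the minimum of $s\cdot\beta$ over the support of a series. This is a valuation, and it extends to the fraction field. Locally in $s$, only finitely many $\beta$ can attain the minimum. So each function $s\mapsto\ord_sU_j$ is continuous and concave. Let $\Omega\subset\bbR_{>0}^9$ be the set where all nine functions vanish.

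We first show that $\Omega$ has an interior point. Solving \eqref{eq:sigma} with \eqref{eq:q0}, we find at $q=0$, $p=1$ that
\begin{align*}
u_0&=1,&u_1&=w_1-18w_8+2160,&u_8&=w_8-240,\\
u_2&=w_2+\langle57\rangle,&u_3&=w_3+4w_6+\langle84\rangle,&u_7&=w_7+\langle57\rangle,\\
u_4&=w_4+\langle135\rangle,&u_5&=w_5+\langle110\rangle,&u_6&=w_6+\langle84\rangle.
\end{align*}
In each $u_j$ the weight $\Lambda_j$ has coefficient $1$, and all other weights have smaller height. So $U_j$ has constant term $1$, and its other terms with $n=0$ have $s\cdot\beta>0$ when $s_1,\dots,s_8$ are near $1$. If also $s_0$ is large, the terms with $n\ge1$ have $s\cdot\beta>0$ too. All such $s$ lie in $\Omega$.

Now let $s^*\in\bbR_{>0}^9$ lie in the closure of the interior of $\Omega$. Then $s^*\in\Omega$, so $\ord_{s^*}t_j=s_j^*>0$. By continuity, $\ord_st_j>0$ for all $j$ and all $s$ in a ball around $s^*$. Define $\nu^*$ by $e^{\nu^*}=(\xi_0\cdots\xi_8)^2$. By \eqref{eq:Phi}, \eqref{eq:eval} and Lemma~\ref{lem:vertex}, on this ball we have
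\[
0=\ord_s\bigl(e^{-\nu^*}p^{60}\Phi^2\bigr)=s\cdot(\nu-\nu^*)+\sum_jl_j(\nu)\ord_sU_j .
\]
The ball contains a nonempty open subset of $\Omega$, so $\nu=\nu^*$. Thus $\sum_j\ord_sU_j=0$ on the ball. Concave functions with zero sum are affine. As ours vanish on an open subset of the ball, they vanish on the whole ball.

The interior of $\Omega$ is therefore open and closed, so $\Omega=\bbR_{>0}^9$. Every $\beta$ in the support of $U_j$ then has $s\cdot\beta\ge0$ for all $s\in\bbR_{>0}^9$. This means $\beta\ge0$.
\end{proof}

\begin{thm}\label{thm:crit}
Let $0\ne\varphi\in\cR$ have weight $k$ and index $m>0$. Write
\[
p^m\varphi=\sum_\mu c(\mu)e^\mu,\qquad\sigma(\varphi)=\sum_\mu\hat c(\mu)u^\mu.
\]
\begin{enumerate}
\item[\textup{(1)}] The supports of $c$ and $\hat c$ have the same minimal elements for the order $\le$, and $c=\hat c$ on these elements.
\item[\textup{(2)}] $\min\{N(\mu):c(\mu)\ne0\}=\min\{N(\mu):\hat c(\mu)\ne0\}$.
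\item[\textup{(3)}] $\varphi$ is a holomorphic form if and only if $\varphi=I(a,b)$ for a semi-invariant $I$ and every monomial of $\sigma(\varphi)$ satisfies \eqref{eq:ineq}. It is a cusp form if and only if, in addition, all these inequalities are strict.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Both $\varpi$ and $t/q$ lie in $1+\fm$. So Theorem~\ref{thm:tri} gives $\varpi^ku^\mu\in e^\mu(1+\fm)$. By \eqref{eq:eval}, every element of the support of $c$ is $\ge$ some element of the finite support of $\hat c$. If $\mu$ is minimal in the support of $\hat c$, only $u^\mu$ contributes to $c(\mu)$, so $c(\mu)=\hat c(\mu)$. These two facts give (1).

(2) The support of $\hat c$ consists of dominant exponents. By \eqref{eq:mono}, the minimum of $N$ on it is attained at a minimal element, and this lies in the support of $c$. Conversely, any element of the support of $c$ has a dominant conjugate $\nu$ in that support, with the same value of $N$. We have $\nu\ge\mu$ for some $\mu$ with $\hat c(\mu)\ne0$, and then $N(\nu)\ge N(\mu)$.

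(3) This follows from (2) and Theorem~\ref{thm:Sakai}.
\end{proof}

\subsection{The full Fourier expansion}

By Theorem~\ref{thm:tri}, $t_j\in q_j(1+\fm)$. Hence $\cO=\bbC[[t_0,\dots,t_8]]$. The series $U_j$ converge near the origin, since they are Laurent expansions of functions holomorphic on a punctured polydisc. So the $t_j$ are also local analytic coordinates. We now find the change of coordinates explicitly.

Put $h_n=1+\frac12+\dots+\frac1n$ and $\varpi_n=(6n)!/\bigl(n!\,(2n)!\,(3n)!\bigr)$. Let $\cB_j$ be the set of $\beta\ge0$ with $l_j(\beta)<0$ and $l_i(\beta)\ge0$ for all $i\ne j$. For $\beta\in\cB_j$, with $l_i=l_i(\beta)$, put
\[
K_\beta=\frac{(-1)^{l_j+1}\,(-l_j-1)!\;\beta_4!}{\beta_0!\,\beta_1!\,\beta_2!\,\prod_{i\ne j}l_i!}.
\]
Define power series in $t_0,\dots,t_8$ by
\begin{align*}
G&=\sum_{n\ge1}\varpi_n\,(6h_{6n}-3h_{3n}-2h_{2n}-h_n)\,t^n,\\
G_j&=\sum_{\beta\in\cB_j}K_\beta u^\beta+\sum_{n\ge1}\varpi_n\,\Lambda_j\cdot(h_{2n}\Lambda_1+h_{3n}\Lambda_2-h_{6n}\Lambda_4)\,t^n .
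\end{align*}
For $\mu=(n,\vw,m)$ put $G_\mu=nG+\sum_jl_j(\mu)G_j$.

\begin{thm}\label{thm:closed}
We have
\begin{equation}\label{eq:mirror}
\varpi=\sum_{n\ge0}\varpi_nt^n,\qquad q=t\exp(G/\varpi),\qquad\xi_j=u_j\exp(G_j/\varpi)\quad(0\le j\le8).
\end{equation}
If $\varphi\in\cR$ has weight $k$, index $m$ and Fourier coefficients $c(\mu)$, then
\begin{align}
\sigma(\varphi)&=\varpi^{-k}\sum_\mu c(\mu)\,u^\mu\exp(G_\mu/\varpi),\label{eq:poly}\\
c(\mu)&=\operatorname{CT}\Bigl[\varpi^k\sigma(\varphi)\,u^{-\mu}\exp(-G_\mu/\varpi)\,
\det\Bigl(\delta_{ij}+t_j\frac{\partial}{\partial t_j}\frac{G_{\kappa_i}}{\varpi}\Bigr)_{i,j=0}^8\Bigr].\label{eq:coef}
\end{align}
Here $\mu$ has index $m$, and $\operatorname{CT}$ is the constant term in $t_0,\dots,t_8$. Each coefficient in \eqref{eq:poly} and \eqref{eq:coef} is a finite sum.
\end{thm}

The first two formulas in \eqref{eq:mirror} are classical. They come out of the same calculation as the third.

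\begin{proof}
\emph{Step 1: differential equations.} The map $(Z,x,y)\mapsto(p\varpi^6Z,p^2\varpi^{10}x,p^3\varpi^{15}y)$ takes \eqref{eq:SWcurve} to \eqref{eq:WF} and multiplies $dZ\wedge dx/y$ by $\varpi$. On \eqref{eq:WF}, this form is a constant times the residue of $dX\,dY\,dZ/F$. Let $\Pi$ be $\varpi$, or $\varpi\log e^\gamma$ for an exponent $\gamma$ of index $0$. By Corollary~\ref{cor:geom}(2), near a generic point $\Pi$ is a linear combination of integrals of $dX\,dY\,dZ/F$ over fixed $3$-cycles in the complement of $F=0$.

Replace the terms $tZ^6$, $X^3$, $Y^2$, $-XYZ$ of $F$ by $r_0Z^6$, $r_1X^3$, $r_2Y^2$, $-r_4XYZ$. Extend the monomials of index $0$, and in particular the $t_j$, by
\[
u^\beta=r_0^{\beta_0}r_1^{\beta_1}r_2^{\beta_2}r_4^{-\beta_4}\prod_iu_i^{l_i(\beta)} .
\]
Rescaling $X,Y,Z$ and $F$ acts on the thirteen coefficients with four-dimensional orbits, and it fixes the nine $t_j$. It also fixes $r_4$ times each integral. So our combination of integrals becomes $\Pi(t_0,\dots,t_8)/r_4$.

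If each coefficient $v$ is replaced by $\partial F/\partial v$, then $t_4$ becomes $-1$ and the other $t_j$ become $1$. Differentiation under the integral sign therefore gives, for every $\beta\ge0$ and with $l_i=l_i(\beta)$,
\begin{equation}\label{eq:box}
\Bigl(\partial_{r_0}^{\beta_0}\partial_{r_1}^{\beta_1}\partial_{r_2}^{\beta_2}\prod_{l_i>0}\partial_{u_i}^{l_i}\Bigr)\frac{\Pi}{r_4}
=\Bigl((-\partial_{r_4})^{\beta_4}\prod_{l_i<0}\partial_{u_i}^{-l_i}\Bigr)\frac{\Pi}{r_4}.
\end{equation}

\emph{Step 2: coefficients.} In \eqref{eq:box}, compare the coefficients of $r_4^{-\beta_4-1}\prod_{l_i<0}u_i^{l_i}$ in the part free of logarithms. On the left only the terms of $\Pi$ with exponent $\beta$ contribute. On the right only those with exponent $0$ do. For $\Pi=\varpi$ and $\beta=n\delta$, this shows that the coefficient of $t^n$ in $\varpi$ is $\varpi_n$.

Next take $\Pi=\varpi\log e^\gamma$. By Theorem~\ref{thm:tri},
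\[
\Pi=\varpi\log u^\gamma+\sum_{0\ne\beta\ge0}C_\beta u^\beta
\]
for some constants $C_\beta$. Suppose $\beta\notin\bbZ\delta$. Then some $l_i(\beta)$ is negative, since $\sum m_il_i(\beta)=0$. If two are negative, the operator on the right kills $r_4^{-1}\log u^\gamma$, and $C_\beta=0$. Otherwise $\beta\in\cB_j$ for some $j$, and the comparison gives
\[
C_\beta=l_j(\gamma)K_\beta .
\]
For $\beta=n\delta$ we use
\[
\partial_r^a(r^a\log r)=a!\,(\log r+h_a),\qquad(-\partial_r)^a(r^{-1}\log r)=a!\,r^{-a-1}(\log r-h_a),
\]
and obtain
\[
C_{n\delta}=\varpi_n(\gamma_4h_{6n}-\gamma_0h_n-\gamma_1h_{2n}-\gamma_2h_{3n}).
\]
The choice $\gamma=\delta$ gives the formula for $q$. The choice $\gamma=(0,\Lambda_j,0)$ has $\gamma_i=-\Lambda_i\cdot\Lambda_j$, and gives
\begin{equation}\label{eq:diff}
-\varpi\log U_j+m_j\varpi\log U_0=G_j-m_jG_0 .
\end{equation}

\emph{Step 3: separating the two terms.} Let $\cO_i\subset\cO$ be the closed subring of series whose coefficients, extended by zero, are invariant under $R_i$. It contains $q$ and every $U_j$ with $j\ne i$. Hence it contains the inverses and logarithms of these $U_j$. It also contains $u^\beta$ whenever $\beta\ge0$ and $l_i(\beta)\ge0$, because $u_i$ and the $\xi_j$ with $j\ne i$ are $R_i$-invariant.

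Let $e^\beta$ be a term of lowest total degree in an element of $\cO_i$. The exponent $\beta+l_i(\beta)\kappa_i$ also occurs, so $l_i(\beta)\ge0$. Subtracting the corresponding multiple of $u^\beta$ and repeating, we see that every element of $\cO_i$ is a series in the $u^\beta$ with $l_i(\beta)\ge0$.

It follows that $\varpi\log U_j$ involves only the $u^\beta$ with $\beta\in\cB_j\cup\bbZ\delta$. The sets $\cB_j$ are disjoint. So \eqref{eq:diff} gives $-\varpi\log U_j=G_j+m_j\psi(t)$ for all $j$, with one power series $\psi$.

For $j=0$, the coefficient of each power of $t$ in $G_0$ is a polynomial in $u_i/u_0^{m_i}$, $i\ge1$, without constant term. So we may set $\vz=0$. There $U_0=A_1/E_4=1$, and $u_1=\dots=u_8=0$ by Proposition~\ref{prop:pencil}. Hence $\psi=0$, and \eqref{eq:mirror} is proved.

\emph{Step 4: the two formulas.} We now have $e^\mu=u^\mu\exp(G_\mu/\varpi)$. Substitution in \eqref{eq:eval} gives \eqref{eq:poly}. The support of $c$ is bounded below for $\le$, so each monomial receives finitely many contributions. Finally, $c(\mu)$ is the integral of $e^{-\mu}p^m\varphi\prod_jdq_j/(2\pi iq_j)$ over a small torus $|q_j|=\varepsilon$. This torus is homologous to $|t_j|=\varepsilon$ in the punctured polydisc. Changing variables gives \eqref{eq:coef}.
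\end{proof}

\begin{rem*}
The case $j=0$ is a formula for the theta function. With $v_i=u_i/u_0^{m_i}$, it begins
\[
E_4^{1/4}\log\frac{A_1}{E_4}=tv_8+t^2\bigl(\tfrac32v_8^2-v_7+v_1+30v_8\bigr)+O(t^3).
\]
\end{rem*}

\section{Constructing holomorphic Jacobi forms}\label{sec:appl}

\subsection{Algorithm}

\begin{algo}
The following steps produce all holomorphic forms, or all cusp forms, of weight $k$ and index $m>0$.
\begin{enumerate}
\item[(1)] Take the general element $P\in\cR$ of weight $k$ and index $m$.
\item[(2)] Apply \eqref{eq:sigma}. Set to zero the coefficient of every $u^\mu$ with $N(\mu)<0$. For cusp forms, do the same when $N(\mu)=0$.
\item[(3)] Require that $P$ become a polynomial in $f_i,g_j$ when $a(Z),b(Z)$ are replaced by $f(Z-\theta),g(Z-\theta)$, where $\theta=f_1/(4f_0)$.
\end{enumerate}
\end{algo}

All conditions are linear. Step (3) is Sakai's condition for a weak form, and Theorem~\ref{thm:crit} justifies step (2).

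For example, consider cusp forms of weight $10$ and index $3$. The ansatz is
\[
P=F_{10}b_1^3+F_{16}b_1b_2+F_{18}a_2b_1+F_{22}b_3+F_{24}a_3,
\]
with $F_k\in M_*$ of weight $k$. The squares of $\Lambda_8,\Lambda_1,\Lambda_7,\Lambda_2$ are $2,4,6,8$. So the coefficients of $u_0^3,u_0u_8,u_0u_1$ must be divisible by $t$, and those of $u_7,u_2$ by $t^2$. This leaves the span of $\Delta E_4b_1b_2$, $\Delta E_6a_2b_1$ and $\Delta^2a_3$. Step (3) selects the multiples of
\[
\Delta\,(12E_4b_1b_2+5E_6a_2b_1+120\Delta a_3).
\]

As a second example, the expression
\begin{equation}\label{eq:A3}
1344A_3=-21E_4b_1^3+\Delta(E_6a_3-12E_4b_3-72a_2b_1)
\end{equation}
from \cite[\S2.3]{Sakai22} gives
\[
\sigma(A_3)=u_0^3+\tfrac1{28}\,t(1-432t)(u_7-4u_0u_1+36tu_2).
\]
The forbidden monomial $tu_2$ cancels, as Theorem~\ref{thm:crit} requires.

\subsection{The optimal power of $\Delta$}

Let $\Gamma$ be the semigroup of dominant exponents with $n\ge0$ and $N\ge0$. Let $\bbC[\Gamma]$ be the span of the $u^\mu$ with $\mu\in\Gamma$. By Theorem~\ref{thm:crit}, $\sigma(\Jh)\subset\bbC[\Gamma]$. The next lemma is a converse.

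\begin{lem}\label{lem:lift}
Let $\mu\in\Gamma$ have index $m$. For all large integers $r$, there are holomorphic forms $\varphi_+,\varphi_-$ of index $m$ with $(1-432t)^ru^\mu=\sigma(\varphi_+)+\sigma(\varphi_-)$.
\end{lem}

\begin{proof}
Multiplication by $(-1)^{k/2}$ in weight $k$ is an automorphism of $\cR$ fixing $E_4$. It induces an index-preserving involution $\epsilon$ of $\bbC[t,u_0,\dots,u_8]$, with $\epsilon(1-432t)=432t$. Put $P=(1-432t)^ru^\mu$. Then $\epsilon P=(432t)^r\epsilon(u^\mu)$ lies in $\bbC[\Gamma]$ for large $r$, and so do $P_\pm=(P\pm\epsilon P)/2$.

Each $P_\pm$ is the image of an element of $\cR$ of index $m$ whose weights are congruent modulo $4$. Multiplying the homogeneous parts by large powers of $E_4$, we can make this element a weak form $\varphi_\pm$ of a single weight. It is holomorphic by Theorem~\ref{thm:crit}; for $m=0$ this is automatic.
\end{proof}

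\begin{thm}\label{thm:denom}
Let $D_m\ge0$ be the least integer such that
\[
E_4^{[m/5]}\Delta^{D_m}\varphi\in M_*[A_i,B_j]
\]
for every holomorphic form $\varphi$ of index $m$. Then $D_3=0$, $D_5=1$, and $D_m=[5m/12]$ for all other $m$.
\end{thm}

\begin{proof}
Embed $\cR$ in the polynomial ring $\bbC((q))[A_i,B_j]$. Equation \eqref{eq:eval} with $p=1$ defines $t$ and the $u_j$ in this ring. Let $d$ denote the largest order of pole at $q=0$ among the coefficients of an element. Then $d$ is additive on products, and $d(t)=-1$. By Theorem~\ref{thm:SW}, $D_m$ is the maximum of $d$ on the holomorphic forms of index $m$. Put $d_j=d(u_j)$. Theorem~\ref{thm:crit} and Lemma~\ref{lem:lift} give
\[
D_m=\max\Bigl\{d(u^\mu)=\sum_jl_j(\mu)d_j-n\ :\ \mu=(n,\vw,m)\in\Gamma\Bigr\}.
\]

In the formulas of \cite[\S2.3]{Sakai22}, the powers of $\Delta$ in the denominators are $1,2,3$ for $a_2,a_3,a_4$, and $0,1,2,3,3,5$ for $b_1,\dots,b_6$. Solving \eqref{eq:sigma} bounds each $d_j$. For $d_7$ we also use $48u_7=\sigma(a_3-12b_3)$ and \eqref{eq:A3}. The result is
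\[
\begin{array}{c|ccccccccc}
j&0&1&2&3&4&5&6&7&8\\\hline
\text{upper bound for }d_j&0&1&2&3&5&3&3&1&1\\
\Lambda_j\cdot\Lambda_4&0&10&15&20&30&24&18&12&6
\end{array}
\]
The bound is clearly attained for $j=0$. To see that it is attained for $j=4,6,8$, set $A_2=1$ and the other $A_i,B_j$ to zero. The same formulas give $b_2=0$ and the leading terms
\[
a_2\sim-6q^{-1},\qquad a_4\sim-\tfrac1{32}q^{-3},\qquad b_4\sim\tfrac1{192}q^{-3},\qquad b_6\sim\tfrac{567}{13436928}q^{-5}.
\]
Now use $48u_8=\sigma(a_2-12b_2)$, $48u_6=\sigma(a_4-12b_4)+\frac43u_1^2$ and the last line of \eqref{eq:sigma}.

The table shows that $d_j\le\Lambda_j\cdot\Lambda_4/6$ for all $j$. For $\mu\in\Gamma$ of index $m>0$, it follows that
\[
d(u^\mu)\le\frac{\vw\cdot\Lambda_4}6-\frac{\vw^2}{2m}\le\frac{m\Lambda_4^2}{72}=\frac{5m}{12}.
\]
For the lower bound we use the following monomials, which lie in $\bbC[\Gamma]$.
\[
\begin{array}{c|cccccccc}
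u^\mu&u_0&t^2u_6&t^3u_4&t^3u_4u_8&t^4u_4u_6&t^5u_4^2&t^5u_0u_4^2u_8&t^6u_0u_4^2u_6\\\hline
m&1&4&6&8&10&12&15&17\\
N&0&4&6&4&2&0&4&0\\
d&0&1&2&3&4&5&6&7
\end{array}
\]
Multiplying them by powers of $u_0$ and $t^5u_4^2$, we reach $d=[5m/12]$ for every $m\ne3,5$.

For $m=3$, the monomials $u_0^3,u_0u_8,u_0u_1,u_7,u_2$ require $n\ge0,1,1,1,2$ respectively. So $D_3=0$.

For $m=5$, we have $\sum l_jd_j\le3$, because $d_j\le3m_j/4$ for $j\ne4$. This gives $d\le1$ when $n\ge2$. If $n=1$, then $\vw^2\le10$, so $\vw$ is one of $0,\Lambda_8,\Lambda_1,\Lambda_7,\Lambda_2,2\Lambda_8,\Lambda_1+\Lambda_8$, and $\sum l_jd_j\le2$. If $n=0$, then $\vw=0$. Thus $D_5\le1$, and $t^2u_0u_6$ gives equality.
\end{proof}

\subsection{Generators of the ring}

Call an element of $\Gamma$ indecomposable if it is nonzero and is not a sum of two nonzero elements of $\Gamma$.

\begin{thm}\label{thm:ring}
\textup{(1)} The substitution $\sigma$ induces an isomorphism
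\[
\bigl(\Jh/(E_4-1)\bigr)\bigl[(1+E_6)^{-1}\bigr]\;\cong\;\bbC[\Gamma]\bigl[(1-432t)^{-1}\bigr].
\]

\textup{(2)} For $m\ge1$, let $\iota_m$ be the number of indecomposable elements of $\Gamma$ of index $m$. Then $\iota_m\ge1$, and every set of bihomogeneous generators of $\Jh$ contains at least $\iota_m$ forms of index $m$. In particular, $\Jh$ is not finitely generated.
\end{thm}

\begin{proof}
(1) We have $\sigma(1+E_6)=2(1-432t)$, so surjectivity follows from Lemma~\ref{lem:lift}. Modulo $E_4-1$, any element of $\Jh$ is a sum of two elements, each of a single weight, with weights differing by $2$. Their images lie in different eigenspaces of $\epsilon$. Since $\sigma$ is injective in each weight, the map is injective.

(2) Send a holomorphic form $\varphi$ of index $m$ to the vector of coefficients of $\sigma(\varphi)$ at the indecomposable exponents of index $m$. By Lemma~\ref{lem:lift} these vectors span $\bbC^{\iota_m}$. A product of two holomorphic forms of positive index is sent to zero. Multiplication by an element of $M_*$ multiplies the vector by the constant Fourier coefficient of that element. So the vectors of the generators of index $m$ already span $\bbC^{\iota_m}$.

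The semigroup $\Gamma$ lies in a closed light cone, whose null rays are extremal. Hence every primitive $\mu\in\Gamma$ with $N(\mu)=0$ is indecomposable. The lattice $L$ contains a vector with $\vw^2=2m$, and the dominant conjugate of $(1,\vw,m)$ is such an element. So $\iota_m\ge1$.
\end{proof}

\end{document}
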